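\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{Perfect codes in additive metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perfect codes correcting more than one error have not been classified for the sum-rank metric, the Niederreiter--Rosenbloom--Tsfasman metric, or the Lee metric over small alphabets. We prove that, over any fixed alphabet, there are only finitely many such codes with more than two words. The result is effective. It holds for a large class of additive metrics, including those of the Cartesian powers of any distance-regular graph or connected abelian Cayley graph.
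\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a set of $q\geq 2$ symbols and let $d$ be an integer-valued metric on $F$. We call $(F,d)$ a {\it metric alphabet} if $d$ takes the value $1$ and is constant on each class of some symmetric association scheme on $F$. The second condition holds for every translation-invariant metric on a finite abelian group, for every bi-invariant metric on a finite group, and for the path metric of every distance-regular graph. We extend $d$ to words of length $n$ by setting
$$
d(x,y)=\sum_{i=1}^n d(x_i,y_i), \qquad x,y\in F^n .
$$
A set $\C\subseteq F^n$ is a {\it perfect $e$-code} if each word lies within distance $e$ of exactly one element of $\C$. We do not assume that codes are linear. Perfect codes in Cartesian powers of graphs were studied by Kratochv\'{\i}l \cite{Kr}, and a Lloyd theorem for metrics compatible with an association scheme was given by Sol\'e \cite{So}.

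If distinct symbols are always at distance $1$, we obtain the Hamming metric. Here the work of Tiet\"av\"ainen \cite{Ti}, Zinoviev and Leontiev \cite{ZL}, Reuvers \cite{Re}, Best \cite{Be} and Hong \cite{Ho} shows that each alphabet carries only finitely many perfect codes with $e\geq 2$ and more than two words. See Bennett \cite{Ben} for an effective and more uniform statement when $e=2$. For other metrics, the results known to us are of the following kinds.
\begin{itemize}
\item In the {\it Lee metric}, $F$ is a cycle of length $q$. A recent preprint of Chen, Huang and Luo \cite{CHL} proves the conjecture of Golomb and Welch \cite{GW}, and so settles the case $q\geq 2e+1$. For fixed $q$, this accounts for finitely many radii. Partial results for the others are due to Astola \cite{As} and Lepist\"o \cite{Le}.
\item In the {\it sum-rank metric}, $F$ consists of the matrices of a given size over a finite field, and $d(a,b)$ is the rank of $a-b$. The existence problem was raised by Mart\'{\i}nez-Pe\~nas \cite{MP}. Nonexistence is known for various families of parameters, in particular when $e$ is large relative to $n$ or when certain congruences fail (Del Prete, Roccolano and Zullo \cite{DRZ}, Abiad et al.\ \cite{AKPZ}).
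\item In the {\it Niederreiter--Rosenbloom--Tsfasman} (NRT) {\it metric}, $F$ consists of the strings of length $h$ over a finite set, and $d(a,b)$ is the last position at which $a$ and $b$ differ. Gubitosi, Portela and Qureshi \cite{GPQ} conjecture, in effect, that there are no nontrivial perfect codes with $n,h,e\geq 2$. They prove this when $(h+1)(e+1)>nh$.
\item For each of these metrics, Shi, Wang and Sol\'e \cite{SWS} exclude certain asymptotic ranges of the parameters by counting zeros of the Lloyd polynomial.
\end{itemize}

These results leave open the basic question of whether one fixed alphabet can carry an infinite family of perfect multiple-error-correcting codes, other than codes of one or two words. We show that it cannot.

\begin{thm}\label{main}
For every metric alphabet $(F,d)$ there is an effectively computable number $n_0$ with the following property. If $n>n_0$ and $e\geq 2$, then every perfect $e$-code in $F^n$ has at most two words.
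\end{thm}

The Hamming codes show that $e=1$ must be excluded, and the binary repetition codes show that two words must be allowed. For most of the alphabets listed above, codes with two words can be removed as well.

\begin{thm}\label{special}
Let $F$ be a sum-rank or NRT alphabet with more than two symbols, or a Lee alphabet of odd size. If $n$ exceeds an effectively computable bound depending only on $F$, then $F^n$ contains no perfect code of radius at least $2$ with more than one word.
\end{thm}

In particular, the conjecture of \cite{GPQ} has at most finitely many exceptions for each NRT alphabet. We have not computed $n_0$, and we do not determine which codes of length at most $n_0$ exist.

For a fixed radius, finiteness follows quickly from classical Diophantine results. The substance of Theorem \ref{main} is therefore the following.

\begin{thm}\label{radius}
For every metric alphabet $(F,d)$ there is an effectively computable number $e_0$ such that every perfect $e$-code over $F$ with more than two words has $e\leq e_0$.
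\end{thm}

In the Hamming metric one argues that a polynomial of degree $e$ cannot have $e$ integer zeros. In general, the Lloyd polynomial has several variables, and may well have many integer zeros. We show that a perfect code forces these zeros to meet every ball of a certain small radius in a large region. A saddle point calculation, applied simultaneously to all Galois conjugates of the polynomial, shows that they cannot do so. This argument fails only when the polynomial depends on a single linear form. In that case its zeros are close together and are small multiples of $S$-units, and we use linear forms in logarithms instead.

\section{Preliminaries and codes of fixed radius}

Throughout, $e$ denotes the radius and never the base of natural logarithms. Let $D$ be the largest value of $d$ on $F$, and let $k\geq 1$ be the number of symbols at distance $1$ from a given one. Write $V(R)$ for the number of words within distance $R$ of a given word of $F^n$. A perfect $e$-code $\C$ satisfies the sphere packing condition
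\begin{equation}\label{packing}
|\C|\,V(e)=q^n .
\end{equation}
Further, distinct words $c,c'\in\C$ satisfy $d(c,c')>e$ and
\begin{equation}\label{mindist}
d(c,c')>2e-D .
\end{equation}
To see the latter, change $c$ into $c'$ one coordinate at a time, and let $x$ be the last word with $d(c,x)\leq e$. Then $d(c,x)>e-D$ and $d(x,c')>e$, and these two distances sum to $d(c,c')$.

We recall some standard facts about association schemes (see Delsarte \cite{De}). Let $E_0,\dots,E_s$ be the primitive idempotents of the scheme, where $E_0$ is the projection onto the constants. Each $E_j$ has constant diagonal $p_j=q^{-1}\operatorname{rank}E_j$, and $p=(p_0,\dots,p_s)$ is a probability vector. We may write
$$
\bigl(z^{d(a,b)}\bigr)_{a,b\in F}=\sum_{j=0}^s P_j(z)E_j, \qquad P_j(z)=1+\theta_jz+\cdots,
$$
where $\theta_0=k$ and the coefficients of the polynomials $P_j$ are real algebraic integers. Taking traces gives
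\begin{equation}\label{traces}
\sum_j p_jP_j(z)=1 \quad\mbox{and}\quad \sum_j p_j\theta_j^2=k .
\end{equation}
Let $G$ be the Galois group of the splitting field of the scheme. It permutes the $E_j$, and hence the indices $j$, in such a way that $P_{\sigma j}=\sigma P_j$ and $p_{\sigma j}=p_j$.

A {\it type} is a vector $t=(t_0,\dots,t_s)$ of nonnegative integers with sum $n$. We put
$$
\theta(t)=\sum_j t_j\theta_j \quad\mbox{and}\quad L(t)=[z^e]\,\frac{1}{1-z}\prod_j P_j(z)^{t_j},
$$
where $[z^e]$ extracts the coefficient of $z^e$. This $L$ is the {\it Lloyd polynomial}. Let $\mu$ be the multinomial distribution on types, with $n$ trials and probabilities $p$. We will use Lloyd's theorem in the following form, in which $\nu$ is Delsarte's dual distribution.

\begin{prop}\label{lloyd}
If $F^n$ contains a perfect $e$-code, then there is a probability measure $\nu$, supported on $(n,0,\dots,0)$ and the types with $L(t)=0$, such that
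$$
\int g\,d\nu=\int g\,d\mu
$$
whenever $g$ is a polynomial in $t$ of degree at most $e/D$, or a polynomial in $\theta(t)$ of degree at most $2e$.
\end{prop}

\begin{proof}
Let $E_t$ be the sum of the products $E_{j_1}\otimes\cdots\otimes E_{j_n}$ in which each index $j$ occurs $t_j$ times. The $E_t$ are mutually orthogonal projections with sum the identity, and every diagonal entry of $E_t$ equals $\mu(t)$. The matrix of the relation $d(x,y)\leq e$ is $\sum_t L(t)E_t$, and it sends the indicator function $f$ of the code to a constant. Hence $\nu(t)=\langle f,E_tf\rangle/|\C|$ is a probability measure with the stated support.

Put $M=\sum_t g(t)E_t$. Then $\int g\,d\nu=\langle f,Mf\rangle/|\C|$, and the diagonal entries of $M$ equal $\int g\,d\mu$. So it suffices to show that $M_{c,c'}=0$ for distinct code words $c$ and $c'$. The matrix $\sum_t t_jE_t$ is a sum of operators acting on one coordinate each. If $g$ has degree at most $e/D$, then $M_{x,y}$ therefore vanishes unless $x$ and $y$ differ in at most $e/D$ places, in which case $d(x,y)\leq e$. The matrix $\sum_t\theta(t)E_t$ is that of the relation $d(x,y)=1$. No walk of at most $2e$ steps in this relation joins $c$ to $c'$, since it would contain a word within distance $e$ of both.
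\end{proof}

To treat a fixed radius we need only (\ref{packing}), as in the work of Shapiro and Slotnick \cite{SS} on binary codes. We use the effective form of a theorem of P\'olya and Siegel (see Chapter 7 of \cite{ST}).

\begin{thm}\label{polya}
Let $f\in\Z[X]$ have at least two distinct complex zeros, and let $S$ be a finite set of primes. If $n$ is an integer for which $f(n)$ is nonzero and has no prime factor outside $S$, then $|n|$ is effectively bounded in terms of $f$ and $S$.
\end{thm}

\begin{prop}\label{fixed}
If $e\geq 2$, then the length of a perfect $e$-code over $F$ is effectively bounded in terms of $e$ and $(F,d)$.
\end{prop}

\begin{proof}
The quantity $V(e)=[z^e]P_0(z)^n/(1-z)$ is a polynomial in $n$ of degree $e$ with rational coefficients. Its constant term is $1$ and its leading coefficient is $k^e/e!$. If it had only one distinct zero, it would equal $(1+an)^e$ with $a\in\Q$, and $e!$ would be an $e$-th power. This is impossible, as the exponent of $2$ in $e!$ lies strictly between $0$ and $e$. By (\ref{packing}), we may now apply Theorem \ref{polya} to $e!\,V(e)$, taking for $S$ the primes dividing $e!\,q$.
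\end{proof}

\section{Large radius : the proof of Theorem \ref{radius}}

In this section, $\C\subseteq F^n$ is a perfect $e$-code with at least three words. We assume that $e$ is large and derive a contradiction. Since $e<Dn$, the length $n$ is large as well. Constants, implied or otherwise, depend only on the alphabet and its scheme, and $o(1)$ denotes a quantity tending to $0$ as $e\to\infty$, uniformly in $n$. All constants and rates of convergence below are effectively computable.

\subsection{An upper bound for $e$ in terms of $n$}

Our first step is a version of the Elias bound. It is used for this purpose in \cite{Ti} for the Hamming metric and in \cite{Le} for the Lee metric.

\begin{prop}\label{elias}
We have $e\ll n^{1/2}$.
\end{prop}

\begin{proof}
The sum $\Delta=\sum_{x\in F}d(a,x)$ does not depend on $a$; put $\bar d=\Delta/q$. Averaging the triangle inequality shows that
\begin{equation}\label{between}
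d(a,b)\leq 2\bar d, \mbox{ with equality only if } d(a,x)+d(x,b)=d(a,b) \mbox{ for all } x\in F .
\end{equation}
Equality cannot hold for all three pairs from a triple of symbols, so the three distances in any triple sum to at most $6\bar d-1/q$. We apply this in each coordinate to three code words. With $\tau=1/(12q)$, inequality (\ref{mindist}) gives
\begin{equation}\label{belowmean}
e\leq(\bar d-2\tau)n+D/2 .
\end{equation}

We need two estimates for the growth of $V$, namely
\begin{equation}\label{growth}
V(e+1)\geq\frac{n}{3e}V(e), \qquad V(R+D)\geq\Bigl(1+\frac{\tau}{D}\Bigr)V(R) \;\mbox{ for } 0\leq R\leq(\bar d-\tau)n .
\end{equation}
The first is trivial if $n\leq 3e$. Otherwise, note that a word within distance $e$ of a given centre agrees with it in at least $n-e$ places. Moving one of these symbols a distance $1$ gives a word within distance $e+1$, and each such word arises at most $e+1\leq 2e$ times.

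For the second, choose a word uniformly at random, and then replace a random coordinate by a uniformly random symbol. Let $\xi$ and $\xi'$ be the distances from the centre before and after. Given the first word, the mean of $\xi'-\xi$ is $\bar d-\xi/n$, which is at least $\tau$ if $\xi\leq R$. By symmetry, the event that both $\xi$ and $\xi'$ are at most $R$ contributes nothing to the mean of $\xi'-\xi$. Hence
$$
\tau\Pr(\xi\leq R)\leq D\Pr(\xi\leq R<\xi')\leq D\Pr(R<\xi'\leq R+D),
$$
as required.

Fix an integer $h$ with $(1+\tau/D)^h\geq 96\Delta$, and put $j=hD+1$. By (\ref{belowmean}) and (\ref{growth}), we have $V(e+j)/V(e)\geq 32\Delta n/e$. By (\ref{packing}), some word $x$ is therefore within distance $e+j$ of $M\geq 32\Delta n/e\geq 2$ code words. Let $m_{i,a}$ be the proportion of these whose $i$-th symbol is $a$, and let
$$
y=\sum_{i,a}m_{i,a}\,d(a,x_i)\leq e+j
$$
be their mean distance from $x$. We average the distance over all ordered pairs of these code words. From (\ref{mindist}), the triangle inequality and the Cauchy--Schwarz inequality,
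$$
\Bigl(1-\frac1M\Bigr)(2e-D)\leq\sum_i\sum_{a\neq b}m_{i,a}m_{i,b}\,d(a,b)\leq 2y-2\sum_{i,a}m_{i,a}^2\,d(a,x_i)\leq 2y-\frac{2y^2}{\Delta n}.
$$
In particular $y\geq e/4$, and so
$$
\frac{e^2}{8\Delta n}\leq 2j+D+\frac{2e}{M}\leq 2j+D+\frac{e^2}{16\Delta n}.
$$
Thus $e^2\leq 16\Delta(2j+D)n$.
\end{proof}

\subsection{A lower bound for the density of zeros}

Let $H$ be the space of vectors in $\R^{s+1}$ with coordinate sum $0$. To $x\in H$ we attach the power series
$$
\gamma_x(z)=\sum_j x_j\log P_j(z),
$$
which has no constant term. Let $W$ be the real vector space of all these series, let $\rho=\dim W$, and let $\Gamma$ be the group of those $\gamma_x$ with $x$ integral. The $\theta_j$ are not all equal, by (\ref{traces}), so $\rho\geq 1$.

Differentiating, we see that $\gamma_x=0$ precisely when $\sum_jx_j\operatorname{ord}_aP_j=0$ for every complex number $a$. These are linear equations with integer coefficients, and so $\Gamma$ is a lattice of rank $\rho$ in $W$. The group $G$ acts on $H$ by permuting coordinates. For integral $x$, the series $\gamma_{\sigma x}$ is obtained by applying $\sigma$ to the coefficients of $\gamma_x$. It follows that $G$ preserves the kernel of $x\mapsto\gamma_x$, and so acts $\R$-linearly on $W$. We fix a $G$-invariant norm $|\cdot|$ on $W$, and write $\lambda(\gamma)$ for the coefficient of $z$ in $\gamma$. Note that
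\begin{equation}\label{integer}
\mbox{if } \gamma\in\Gamma, \mbox{ then } \lambda(\gamma) \mbox{ is an algebraic integer with conjugates } \lambda(\sigma\gamma),\ \sigma\in G .
\end{equation}

From (\ref{traces}), we have
$$
\kappa(z):=\sum_jp_j\log P_j(z)=-\frac{k}{2}z^2+O(z^3).
$$
If we define
$$
\mathcal L(\gamma)=[z^e]\,\frac{\exp(n\kappa(z)+\gamma(z))}{1-z}, \qquad \gamma\in W,
$$
then $L(t)=\mathcal L(\gamma_{t-np})$. The set
$$
Z=\{\gamma_{t-np} : t \mbox{ is a type and } L(t)=0\}
$$
is $G$-invariant, since $L(\sigma t)=\sigma L(t)$, and it lies in a single coset of $\Gamma$. Finally, we put
$$
r=\Bigl(\frac{e}{kn}\Bigr)^{1/2},
$$
so that $r\ll e^{-1/2}$ by Proposition \ref{elias}.

The next result is a relative, in several variables, of Tiet\"av\"ainen's bound \cite{Ti2} for the covering radius of a design.

\begin{prop}\label{dense}
There are positive constants $c_1$ and $K$ such that every $\gamma\in W$ with $|\gamma|\leq c_1e/r$ lies within $K/r$ of a point of $Z$.
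\end{prop}

\begin{proof}
Write $X=t-np\in H$. Put $N=2\lfloor e/(6D)\rfloor$ and $R=c(N/n)^{1/2}$, where $c>0$ is a small constant. Then $R\asymp r$, and $\mu$ and $\nu$ have the same moments up to degree $3N$.

Under $\mu$, Hoeffding's inequality gives $\int\exp(u\cdot X)\,d\mu\leq\exp(n|u|^2/2)$ for $u\in H$. Hence the norm of $u\cdot X$ in $L^l(\mu)$ is $O(|u|(nl)^{1/2})$. If $c$ is small enough, it follows for $|u|\leq R$ that, in $L^4(\mu)$,
\begin{equation}\label{L4}
\|\exp(u\cdot X/2)\|\leq 2^{N/4} \quad\mbox{and}\quad \bigl\|(u\cdot X)^l/l!\bigr\|\leq 2^{-l} \;\mbox{ for } l\geq N .
\end{equation}
Let $\beta,u\in H$ have norm at most $R$, and put
$$
T=\sum_{l<N}\frac{(\beta\cdot X/2)^l}{l!}.
$$
By (\ref{L4}), $T$ is within $2^{1-N}$ of $\exp(\beta\cdot X/2)$ in $L^4(\mu)$. As $N$ is even, $\exp(iu\cdot X)$ differs from its Taylor polynomial of degree $N-1$ by at most $(u\cdot X)^N/N!$. Since the moments agree, we obtain
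$$
\Bigl|\int T^2\exp(iu\cdot X)\,d(\nu-\mu)\Bigr|\leq 2\int T^2\,\frac{(u\cdot X)^N}{N!}\,d\mu\ll 2^{-N/2},
$$
and therefore
\begin{equation}\label{tilt}
\int T^2\exp(iu\cdot X)\,d\nu=M_\beta\int\exp(iu\cdot X)\,d\mu_\beta+O(2^{-N/2}).
\end{equation}
Here $M_\beta=\int\exp(\beta\cdot X)\,d\mu\geq 1$, and $\mu_\beta$ is the multinomial distribution whose probabilities $p_j(\beta)$ are proportional to $p_j\exp(\beta_j)$. The mean of $X$ under $\mu_\beta$ is $X_\beta=n(p(\beta)-p)$.

Fix a nonzero real Schwartz function $g_0$ on $H$ whose Fourier transform is supported in $|u|\leq 1/2$. Put $g(x)=(K_0^2-|x|^2)g_0(x)^2$, with $K_0$ so large that $g$ has positive integral. Then
$$
g(x)=\int_{|u|\leq 1}\hat g(u)\exp(iu\cdot x)\,du,
$$
where $\hat g$ is smooth and $\hat g(0)>0$. For $|v|\leq R=o(1)$, the characteristic function of $X-X_\beta$ under $\mu_\beta$ is $\exp(-nQ(v)(1/2+o(1)))$, where $Q$ is the covariance form of a single trial under $\mu$. This form is positive definite on $H$. Since $nR^2=c^2N\to\infty$, we find that
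$$
\int g(R(X-X_\beta))\,d\mu_\beta=\int_{|u|\leq 1}\hat g(u)\exp\bigl(-c^2NQ(u)(1/2+o(1))\bigr)\,du\gg N^{-s/2}.
$$
Combining this with (\ref{tilt}) gives $\int T^2g(R(X-X_\beta))\,d\nu>0$. Some type in the support of $\nu$ must therefore satisfy $|X-X_\beta|<K_0/R$. It has $|X|=o(n)$, so it is not $(n,0,\dots,0)$, and is thus a zero of $L$.

The derivative of $\beta\mapsto p(\beta)$ at $0$ is given by $Q$, and is invertible on $H$. As $\beta$ varies, $X_\beta$ therefore covers a ball about $0$ of radius $\gg nR\asymp e/r$. We conclude by applying the surjective linear map $x\mapsto\gamma_x$.
\end{proof}

\subsection{The case $\rho=1$}

This case includes the Hamming metric. There, the fact that the zeros of the Lloyd polynomial are nearly $S$-units is classical (see \cite{Ti}), and it is played off against their closeness in \cite{BZLF} and \cite{Ben}. We argue in the same way, using a special case of a theorem of Matveev \cite{Ma}.

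\begin{thm}[Matveev]\label{matveev}
Let $\alpha_1,\dots,\alpha_l$ be positive rationals, and let $A_i\geq 3$ bound the numerator and denominator of $\alpha_i$. Let $b_1,\dots,b_l$ be integers of absolute value at most $B$, where $B\geq 3$. If $\alpha_1^{b_1}\cdots\alpha_l^{b_l}\neq 1$, then
$$
\log\bigl|\alpha_1^{b_1}\cdots\alpha_l^{b_l}-1\bigr|>-C(l)\log A_1\cdots\log A_l\log B,
$$
where $C(l)$ is effectively computable.
\end{thm}

Suppose that $\Gamma=\Z\gamma$, and write $\log P_j=\log P_0-u_j\gamma$ with $u_j\in\Z$. With $c=\lambda(\gamma)$ we have $\theta_j=k-cu_j$, and so $c\sum_jp_ju_j=k$ by (\ref{traces}). Thus $c$ is a nonzero rational, which we may take to be positive. For a type $t$, put $u=\sum_jt_ju_j$. Then $\theta=\theta(t)=kn-cu$, and
\begin{equation}\label{onevar}
L(t)=[z^e]\,\frac{P_0(z)^n\exp(-u\gamma(z))}{1-z}=[z^e]\,\frac{\exp(n\kappa(z)+\theta\gamma(z)/c)}{1-z}.
\end{equation}
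This is a polynomial in $u$ of degree $e$, with leading coefficient $(-c)^e/e!$ and constant term $V(e)$.

We claim that it has $e$ distinct integer zeros $v_1,\dots,v_e$. If not, then $\theta$ takes at most $e$ values on the support of $\nu$. The square of some nonzero polynomial in $\theta$ of degree at most $e$ then has integral $0$ against $\nu$, and hence against $\mu$, by Proposition \ref{lloyd}. This is impossible, since $\theta$ takes at least $n+1>e$ values on the support of $\mu$. It follows that
$$
c^ev_1\cdots v_e=e!\,V(e).
$$
Let $S$ be the set of primes dividing $q$ or the numerator or denominator of $c$. Write $|v_i|=a_iw_i$, where $w_i$ is the largest divisor of $v_i$ composed of primes in $S$. By (\ref{packing}), $a_1\cdots a_e\leq e!\leq e^e$, and so at least $e/11$ of the indices satisfy $a_i\leq e^{11/10}$.

Next, we locate the zeros. The coefficient of $\theta^{e-j}$ in (\ref{onevar}) is
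$$
\frac{1}{(e-j)!}\,[z^j]\,\Bigl(\frac{\gamma(z)}{cz}\Bigr)^{e-j}\frac{\exp(n\kappa(z))}{1-z}.
$$
Since $\kappa(z)=O(z^2)$ and $e^2\ll n$, the first two elementary symmetric functions of the numbers $kn-cv_i$ are $O(e^2)$ and $O(e^2n)$. Hence $\sum_i(kn-cv_i)^2\ll e^2n$. After discarding at most $e/22$ indices, we are left with at least $e/22$ distinct positive integers satisfying
\begin{equation}\label{close}
v_i=a_iw_i=\frac{kn}{c}\bigl(1+O(r)\bigr), \qquad a_i\leq e^{11/10}.
\end{equation}

The quotient of two of these differs from $1$ by $O(r)=O(n^{-1/4})$. It is the product of $a_i/a_j$ and of powers of the primes in $S$, with exponents $O(\log n)$. Theorem \ref{matveev} yields $\log n\ll\log e\,\log\log n$, and therefore $\log n\ll(\log e)^2$. There are thus $O((\log e)^{2|S|})$ possibilities for $w_i$. For each of them, (\ref{close}) confines $a_i$ to an interval of length $O(e^{11/10}r)=O(e^{3/5})$. We conclude that
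$$
e\ll e^{3/5}(\log e)^{2|S|},
$$
which is false for large $e$. From now on, we may suppose that $\rho\geq 2$.

\subsection{A phase function for the Lloyd polynomial}

We have no upper bound for $n$ in terms of $e$, so an asymptotic formula for $\mathcal L$ will not locate its zeros to within the spacing of $\Gamma$. We work instead with an exact phase, and estimate only its derivatives. For $\delta\in W$, write $\tilde\delta(w)=\delta(rw)$, and let $\|\cdot\|$ now denote the supremum norm on the disc $|w|<2$.

\begin{prop}\label{phase}
There is a constant $c_2>0$, and a smooth real function $\Phi$ on the ball $|\gamma|<c_2e/r$ in $W$, such that $\mathcal L(\gamma)=0$ if and only if $\Phi(\gamma)\in\pi\Z$. Define $\varphi\in(0,\pi)$ by $2\cos\varphi=r\lambda(\gamma)/e$, and put $\omega=\exp(i\varphi)$. Then the derivatives of $\Phi$ at $\gamma$ satisfy, uniformly in $\gamma$ and in $\delta_1,\delta_2\in W$,
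\begin{align}
\Phi'[\delta_1]&=\im\tilde\delta_1(\omega)+o(\|\tilde\delta_1\|), \label{first}\\
e\,\Phi''[\delta_1,\delta_2]&=-\frac{\re\bigl(\omega\,\tilde\delta_1'(\omega)\,\tilde\delta_2'(\omega)\bigr)}{2\sin\varphi}+o(\|\tilde\delta_1\|\,\|\tilde\delta_2\|). \label{second}
\end{align}
\end{prop}

\begin{proof}
For a bounded holomorphic function $\eta$ on $|w|<2$, put
$$
\Psi_\eta(w)=\eta(w)-\frac{w^2}{2}-\log w \quad\mbox{and}\quad I(\eta)=\int\exp(e\Psi_\eta(w))\,\frac{dw}{w},
$$
where the integral runs from $1$ to $-1$ along the upper half of the unit circle. On this arc, $\re\Psi_0$ has its unique maximum at $w=i$, where $\Psi_0'=0$ and $\Psi_0''=-2$. If $\|\eta\|$ is less than a small absolute constant $c_3$, then $\Psi_\eta$ has a unique critical point $w_\eta$ near $i$. Both $w_\eta$ and the critical value $\Omega(\eta)=\Psi_\eta(w_\eta)$ are holomorphic in $\eta$.

We apply the saddle point method (see Chapter 5 of \cite{dB}). The part of the arc outside a small fixed disc about $i$ makes an exponentially smaller contribution. Inside the disc, we have $\Psi_\eta=\Omega(\eta)-\zeta^2$ in a coordinate $\zeta$ depending holomorphically on $\eta$. It follows that, uniformly for $\|\eta\|<c_3$,
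$$
I(\eta)=(B(\eta)+o(1))\,\frac{\exp(e\Omega(\eta))}{\sqrt e},
$$
where $B$ is holomorphic and close to a nonzero constant. We may therefore write $I(\eta)=\exp(e\Omega_e(\eta))$, where $\Omega_e$ is holomorphic and tends uniformly to $\Omega$. By Cauchy's estimates, the first and second derivatives of $\Omega_e$ tend to those of $\Omega$, uniformly for $\|\eta\|<c_3/2$. Differentiating the equation $\Psi_\eta'(w_\eta)=0$ shows that these are
$$
\Omega'[h_1]=h_1(w_\eta) \quad\mbox{and}\quad \Omega''[h_1,h_2]=-\frac{h_1'(w_\eta)\,h_2'(w_\eta)}{\Psi_\eta''(w_\eta)}.
$$

Now take
$$
\eta_\gamma(w)=\frac{n\kappa(rw)+\gamma(rw)-\log(1-rw)}{e}+\frac{w^2}{2}=2w\cos\varphi+O(r),
$$
which has norm less than $c_3/2$ if $c_2$ is small. Cauchy's formula on $|z|=r$ and symmetry under complex conjugation give
$$
\mathcal L(\gamma)=\pi^{-1}r^{-e}\im I(\eta_\gamma).
$$
We may thus take $\Phi(\gamma)=e\im\Omega_e(\eta_\gamma)$. The map $\gamma\mapsto\eta_\gamma$ is affine, with derivative $\delta\mapsto\tilde\delta/e$. For $\eta=\eta_\gamma$, we have $w_\eta=\omega+O(r)$ and
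$$
\Psi_\eta''(w_\eta)=\omega^{-2}-1+O(r)=-2i\omega^{-1}\sin\varphi+O(r).
$$
Formulas (\ref{first}) and (\ref{second}) follow.
\end{proof}

\subsection{Applying Propositions \ref{dense} and \ref{phase}}

Fix $\gamma_*\in W$ with $\lambda(\gamma_*)=1$. Let $\alpha>0$ be a small constant, and put $\gamma_0=(\alpha e/r)\gamma_*$. We will work in a ball of radius $O(1/r)$ about $\gamma_0$. The constant $\alpha$ and the constant in this radius are chosen first, and $e$ is then taken large in terms of them. For small $\alpha$, both propositions apply throughout the ball and its images under $G$.

For $\sigma\in G$, put $\Phi_\sigma(\gamma)=\Phi(\sigma\gamma)$. Since $Z$ is $G$-invariant, every $\Phi_\sigma$ takes values in $\pi\Z$ at the points of $Z$ in our ball. The angle attached to $\sigma\gamma$ in Proposition \ref{phase} is $\varphi_\sigma+o(1)$, where
$$
2\cos\varphi_\sigma=\alpha\lambda(\sigma\gamma_*).
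$$
We may suppose that $\sin\varphi_\sigma\geq 1/2$. As $\sin 2\varphi_\sigma=O(\alpha)$, formula (\ref{first}) gives
\begin{equation}\label{linear}
\Phi_\sigma'[\delta]=r\lambda(\sigma\delta)(\sin\varphi_\sigma+o(1))+O(\alpha r^2|\delta|),
\end{equation}
with an implied constant independent of $\alpha$ and of the ball.

From now on, $\varphi=\arccos(\alpha/2)$ denotes the angle belonging to the identity of $G$. For $m\geq 2$, the function $U_m(x)=\sin mx/\sin x$ is analytic and nonconstant near $\pi/2$. For a fixed $m$, we therefore have
\begin{equation}\label{generic}
U_m(\varphi)\neq 0 \quad\mbox{and}\quad U_m'(\varphi)\neq 0
\end{equation}
for all sufficiently small $\alpha>0$. We distinguish two cases, according to the size of the group
$$
\Gamma_0=\{\gamma\in\Gamma : \lambda(\gamma)=0\}.
$$

\subsubsection{The case $\Gamma_0\neq 0$}

Choose a nonzero $\varepsilon\in\Gamma_0$ whose order of vanishing $m\geq 2$ at $z=0$ is least. Let $y$ be the linear functional on $W$ that extracts the coefficient of $z^m$. By Proposition \ref{dense}, for any constants $b$ and $J$, there are points
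$$
\zeta_j\in Z \quad\mbox{with}\quad |\zeta_j-\gamma_0-jb\varepsilon/r|\leq K/r, \qquad 0\leq j\leq J .
$$
We fix $b$ so large that $|y(\zeta_j-\zeta_i)|\geq 1/r$ whenever $i\neq j$.

By (\ref{integer}), we have $\lambda(\sigma\varepsilon)=0$ for every $\sigma$. Thus (\ref{linear}) shows that
$$
\Phi_\sigma(\zeta_j)-\Phi_\sigma(\gamma_0)\ll 1+Jr\ll 1,
$$
with a constant independent of $J$ and $\alpha$. The vectors $(\Phi_\sigma(\zeta_j))_{\sigma\in G}$ have entries in $\pi\Z$, so they take a bounded number of values. We fix $J$ larger than this bound, and obtain $i\neq j$ such that $\Phi_\sigma(\zeta_i)=\Phi_\sigma(\zeta_j)$ for all $\sigma$.

Put $\delta=\zeta_j-\zeta_i\in\Gamma$, so that $|\delta|\ll J/r$. By Rolle's theorem, each $\Phi_\sigma'[\delta]$ vanishes somewhere on the segment from $\zeta_i$ to $\zeta_j$. From (\ref{linear}), we get
$$
|\lambda(\sigma\delta)|\ll\alpha r|\delta|\ll\alpha J .
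$$
We now fix $\alpha$ so small that (\ref{generic}) holds and that these numbers are all less than $1$. Then (\ref{integer}) forces $\lambda(\delta)=0$. Hence $\delta\in\Gamma_0$, and $\delta$ vanishes to order at least $m$. Since $|\delta|\ll|y(\delta)|$, we have $\tilde\delta(w)=y(\delta)r^m(w^m+O(r))$. By (\ref{first}),
$$
\Phi'[\delta]=y(\delta)r^m(\sin m\varphi+o(1))\neq 0
$$
along the whole segment. This contradicts $\Phi(\zeta_i)=\Phi(\zeta_j)$.

\subsubsection{The case $\Gamma_0=0$}

Here we find a second difference of four points of $Z$ that is nonzero and yet too small to lie in $\Gamma$. In one variable, small integral combinations of zeros were used by Bannai \cite{Ba} and Best \cite{Be}.

The map $\lambda$ sends a basis of $\Gamma$ to $\rho$ algebraic numbers that are linearly independent over $\Q$, so the matrix of their conjugates has rank $\rho$. We may therefore choose $\sigma_1,\dots,\sigma_\rho\in G$ such that the functionals $\lambda\circ\sigma_a$ form a basis for the dual of $W$. Let $\varepsilon_1,\dots,\varepsilon_\rho$ be the dual basis of $W$. Then $\sigma_a\varepsilon_a=z+O(z^2)$, while for $a\neq b$ the series $\sigma_a\varepsilon_b$ is nonzero and vanishes to order at least $2$. Let $m$ be the least of these orders. After renumbering, we may suppose that it is attained at $(a,b)=(1,2)$. After replacing $\sigma_a$ by $\sigma_a\sigma_1^{-1}$ and $\varepsilon_b$ by $\sigma_1\varepsilon_b$, we may also suppose that $\sigma_1$ is the identity. Thus
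$$
\varepsilon_2(z)=cz^m+O(z^{m+1}), \qquad c\neq 0 .
$$
We fix a small $\alpha$ satisfying (\ref{generic}), and write $\Phi_a$ and $\varphi_a$ for $\Phi_{\sigma_a}$ and $\varphi_{\sigma_a}$.

Consider the map $\Theta=(\Phi_1,\dots,\Phi_\rho)$ in the coordinates $x\in\R^\rho$ given by $\gamma=\gamma_0+r^{-1}\sum_bx_b\varepsilon_b$. By (\ref{first}), on any fixed ball in $\R^\rho$, its Jacobian matrix has diagonal entries $\sin\varphi_a+o(1)$ and other entries $O(r^{m-1})$. The inverse matrix $M$ therefore satisfies
\begin{equation}\label{inverse}
M_{aa}=1/\sin\varphi_a+o(1) \quad\mbox{and}\quad M_{ab}=O(r^{m-1}) \;\mbox{ for } a\neq b .
\end{equation}
In particular, $\Theta-\Theta(\gamma_0)$ is $C^1$-close to a fixed invertible linear map. So $\Theta$ is injective on the ball. If the ball is large enough, then $\Theta$ has a smooth inverse $\zeta$, which we regard as taking values in $W$, on any prescribed cube of fixed size about $\Theta(\gamma_0)$.

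We apply Proposition \ref{dense} at the points $x\in\{0,h,\dots,(J-1)h\}^\rho$, where the constant $h$ is so large that the corresponding points of $W$ are more than $2K/r$ apart. This gives $J^\rho$ distinct points of $Z$. Their images under $\Theta$ are distinct points of $(\pi\Z)^\rho$ within $O(J)$ of $\Theta(\gamma_0)$, with a constant independent of $J$. Some plane parallel to the first two axes thus contains $\gg J^2$ of these images. A subset of a square grid of side $O(J)$ that does not contain the four corners of a rectangle with sides parallel to the axes has $O(J^{3/2})$ points \cite{KST}. Fixing $J$ large, we obtain such a rectangle $\mathcal R$, of positive and bounded area, whose corners are mapped into $Z$ by $\zeta$. The alternating sum of these four points of $Z$ is
\begin{equation}\label{rectangle}
\iint_{\mathcal R}\partial_1\partial_2\zeta\;\in\;\Gamma .
\end{equation}

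It remains to estimate the integrand. Put
$$
v_b=\partial_b\zeta=r^{-1}\sum_aM_{ab}\,\varepsilon_a .
$$
Differentiating the identity $\Theta\circ\zeta=\mathrm{id}$ twice gives
\begin{equation}\label{mixed}
\partial_1\partial_2\zeta=-\sum_a\Phi_a''[v_1,v_2]\,v_a .
\end{equation}
By (\ref{inverse}) and the choice of $m$, the norm $\|\widetilde{\sigma_av_b}\|$ is $O(1)$ if $a=b$, and $O(r^{m-1})$ otherwise. Every index $a$ differs from at least one of $1$ and $2$, so (\ref{second}) shows that
\begin{equation}\label{small}
\Phi_a''[v_1,v_2]\ll r^{m-1}/e \;\mbox{ for all } a, \quad\mbox{and hence}\quad |\partial_1\partial_2\zeta|\ll r^{m-2}/e .
\end{equation}

For $a=1$ we can be more precise. With $c'=c/\sin\varphi_2$ and $\beta=r^{1-m}M_{12}=O(1)$, we have
$$
\tilde v_1(w)=\frac{w}{\sin\varphi}+o(1) \quad\mbox{and}\quad \tilde v_2(w)=r^{m-1}\bigl(c'w^m+\beta w+o(1)\bigr)
$$
on $|w|<2$. Since $\Phi_1'[v_2]=0$, formula (\ref{first}) gives $\beta=-c'U_m(\varphi)+o(1)$. Then (\ref{second}) yields
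$$
\frac{e\,\Phi_1''[v_1,v_2]}{r^{m-1}}=-\frac{c'\bigl(m\cos m\varphi-U_m(\varphi)\cos\varphi\bigr)}{2\sin^2\varphi}+o(1)=-\frac{c'\,U_m'(\varphi)}{2\sin\varphi}+o(1).
$$
Now $\lambda(v_a)=M_{1a}/r$. From (\ref{inverse}), (\ref{mixed}) and (\ref{small}), we conclude that
$$
\lambda(\partial_1\partial_2\zeta)=\frac{r^{m-2}}{e}\Bigl(\frac{c'\,U_m'(\varphi)}{2\sin^2\varphi}+o(1)\Bigr)
$$
throughout $\mathcal R$. By (\ref{generic}), this is nonzero and of constant sign. The element (\ref{rectangle}) of $\Gamma$ is therefore nonzero, while (\ref{small}) shows that its norm is $O(1/e)$. As $\Gamma$ is a fixed lattice, this is impossible for large $e$. Theorem \ref{radius} follows.

\section{Proofs of Theorems \ref{main} and \ref{special}}

By Theorem \ref{radius}, a perfect code with more than two words has radius at most $e_0$. Proposition \ref{fixed} bounds its length for each $e$ with $2\leq e\leq e_0$. This proves Theorem \ref{main}.

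For Theorem \ref{special}, it remains to consider codes with exactly two words. For these we have $V(e)=q^n/2$, so Chebyshev's inequality gives $e\geq\bar dn-O(n^{1/2})$. On the other hand, (\ref{mindist}) gives $Dn>2e-D$. Hence $n$ is effectively bounded, provided that $D<2\bar d$.

By (\ref{between}), it suffices to find symbols $a,b,x$ with $d(a,b)=D$ and $d(a,x)+d(x,b)>D$. For the Lee metric with $q$ odd, take $a=0$, $b=(q-1)/2$ and $x=-1$. The NRT metric on $F$ is an ultrametric, so for any $a$ and $b$ at distance $D$, any third symbol will serve. Finally, a sum-rank alphabet may be identified, after transposing if necessary, with the linear maps from a subspace of an extension field $\mathbb K$ into $\mathbb K$. If it has more than two symbols, then $|\mathbb K|\geq 3$. Multiplication by three distinct elements of $\mathbb K$ then gives three symbols at mutual distance $D$. This proves Theorem \ref{special}.

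\begin{thebibliography}{99}

\bibitem{AKPZ} A. Abiad, A. P. Khramova, S. C. Polak and F. Zullo, Semidefinite and linear programming bounds for sum-rank-metric codes and non-existence results, arXiv:2604.27909.

\bibitem{As} J. Astola, On perfect codes in the Lee-metric, {\it Ann. Univ. Turku. Ser. A I} 176 (1978).

\bibitem{Ba} E. Bannai, On perfect codes in the Hamming schemes $H(n,q)$ with $q$ arbitrary, {\it J. Combin. Theory Ser. A} 23 (1977), 52--67.

\bibitem{BZLF} L. A. Bassalygo, V. A. Zinoviev, V. K. Leontiev and N. I. Feldman, Nonexistence of perfect codes over some composite alphabets, {\it Problemy Peredachi Informatsii} 11 (1975), 3--13.

\bibitem{Ben} M. A. Bennett, Perfect $2$-codes over arbitrary alphabets, arXiv:2607.27555.

\bibitem{Be} M. R. Best, Perfect codes hardly exist, {\it IEEE Trans. Inform. Theory} 29 (1983), 349--351.

\bibitem{dB} N. G. de Bruijn, {\it Asymptotic Methods in Analysis}, North-Holland, 1958.

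\bibitem{CHL} B. Chen, J. Huang and G. Luo, The Golomb--Welch conjecture for arbitrary centre sets, arXiv:2610.34291.

\bibitem{DRZ} G. Del Prete, A. Roccolano and F. Zullo, On the non-existence of perfect codes in the sum-rank metric, arXiv:2508.20940.

\bibitem{De} P. Delsarte, An algebraic approach to the association schemes of coding theory, {\it Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{GW} S. W. Golomb and L. R. Welch, Perfect codes in the Lee metric and the packing of polyominoes, {\it SIAM J. Appl. Math.} 18 (1970), 302--317.

\bibitem{GPQ} V. Gubitosi, A. Portela and C. Qureshi, On the non-existence of perfect codes in the Niederreiter--Rosenbloom--Tsfasman metric, arXiv:2302.11738.

\bibitem{Ho} Y. Hong, On the nonexistence of unknown perfect $6$- and $8$-codes in Hamming schemes $H(n,q)$ with $q$ arbitrary, {\it Osaka J. Math.} 21 (1984), 687--700.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, {\it Colloq. Math.} 3 (1954), 50--57.

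\bibitem{Kr} J. Kratochv\'{\i}l, Perfect codes over graphs, {\it J. Combin. Theory Ser. B} 40 (1986), 224--228.

\bibitem{Le} T. Lepist\"o, A modification of the Elias-bound and nonexistence theorems for perfect codes in the Lee-metric, {\it Inform. and Control} 49 (1981), 109--124.

\bibitem{MP} U. Mart\'{\i}nez-Pe\~nas, Hamming and simplex codes for the sum-rank metric, arXiv:1908.03239.

\bibitem{Ma} E. M. Matveev, An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers II, {\it Izv. Math.} 64 (2000), 1217--1269.

\bibitem{Re} H. F. H. Reuvers, {\it Some non-existence theorems for perfect codes over arbitrary alphabets}, Ph.D. thesis, Eindhoven, 1977.

\bibitem{SS} H. S. Shapiro and D. L. Slotnick, On the mathematical theory of error-correcting codes, {\it IBM J. Res. Develop.} 3 (1959), 25--34.

\bibitem{SWS} M. Shi, J. Wang and P. Sol\'e, Perfect codes in weakly metric association schemes, arXiv:2601.12818.

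\bibitem{ST} T. N. Shorey and R. Tijdeman, {\it Exponential Diophantine Equations}, Cambridge University Press, 1986.

\bibitem{So} P. Sol\'e, A Lloyd theorem in weakly metric association schemes, {\it European J. Combin.} 10 (1989), 189--196.

\bibitem{Ti} A. Tiet\"av\"ainen, On the nonexistence of perfect codes over finite fields, {\it SIAM J. Appl. Math.} 24 (1973), 88--96.

\bibitem{Ti2} A. Tiet\"av\"ainen, An upper bound on the covering radius as a function of the dual distance, {\it IEEE Trans. Inform. Theory} 36 (1990), 1472--1474.

\bibitem{ZL} V. A. Zinoviev and V. K. Leontiev, The nonexistence of perfect codes over Galois fields, {\it Problems of Control and Information Theory} 2 (1973), 123--132.

\end{thebibliography}

\end{document}
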